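\documentclass[11pt,oneside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[CLTs on fibres]{Central Limit Theorems on Fibres in Multiplicative Diophantine Approximation}
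\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11K60, Secondary: 37A17, 60F05}
\keywords{Multiplicative Diophantine approximation, fibres, limit theorems, equidistribution}

\begin{abstract}
We count the solutions of $q\|q\alpha_1\|\cdots\|q\alpha_{d-1}\|\,\|q\beta\|<b$ when $\alpha_1,\ldots,\alpha_{d-1}$ are fixed and only $\beta$ is random. Under explicit Diophantine conditions, we prove in every dimension that the count is asymptotically normal whenever the volume diverges, and compound Poisson when the volume has a positive limit. The proof rests on the fact that equidistribution of a unipotent-invariant measure persists for a long time under the expanding flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and fix $\ual=(\alpha_1,\ldots,\alpha_{d-1})\in\bR^{d-1}$. Littlewood's problem concerns small values of
\[
P(q)\,\|q\beta\|,\qquad\text{where}\quad P(q):=q\,\|q\alpha_1\|\cdots\|q\alpha_{d-1}\|
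\]
and $\|\cdot\|$ is the distance to $\bZ$. We take $\beta$ uniformly distributed in $[0,1)$ and study, for $0<b\le1$,
\[
N_{b,T}(\beta):=\big|\{1\le q<T:\ P(q)\,\|q\beta\|<b\}\big|.
\]
Its mean and the leading term of the associated volume are
\[
M_{b,T}:=\sum_{1\le q<T}\min\Big(1,\frac{2b}{P(q)}\Big)
\qquad\text{and}\qquad
V_{b,T}:=\frac{2^d}{d!}\,b\,(\ln T)^d .
\]

Bj\"orklund, Fregoli and Gorodnik \cite{BFG} proved a central limit theorem for this count when $d=2$, both numbers are random, and $b\ge(\ln T)^{-6/5+\theta}$. An average over the plane gives no information about a prescribed $\alpha_1$. In particular, it does not see badly approximable numbers, which are the only ones that matter for Littlewood's conjecture. We show that one random coordinate is enough, in every dimension.

\begin{theorem}\label{th:main1}
Suppose that for some $\theta>0$,
\begin{equation}\label{eq:D1}
\big|\{1\le q<T:\ P(q)\le1\}\big|\ll(\ln T)^{d-\theta}.
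\end{equation}
Then for every fixed $b\in(0,1]$,
\[
\frac{N_{b,T}(\beta)-M_{b,T}}{V_{b,T}^{1/2}},\qquad\beta\in[0,1),
\]
converges in distribution, as $T\to\infty$, to the centred normal law with variance
\[
\sigma_d^2:=\frac{2\zeta(d)}{\zeta(d+1)}-1 .
\]
\end{theorem}

Condition \eqref{eq:D1} says that $\ual$ alone produces fewer solutions than the volume, by a power of $\ln T$. It holds for almost every $\ual$. When $d=2$, it holds as soon as $q\|q\alpha_1\|\gg(\ln 2q)^{-\kappa}$ for some $\kappa<2$. This covers every badly approximable number, and also $\alpha_1=e$.

A slightly stronger condition allows $b$ to decrease all the way to the scale at which solutions disappear. Put
\[
\omega_k:=\zeta(d+1)^{-1}\big(k^{-d-1}-(k+1)^{-d-1}\big),\qquad k\ge1 .
\]

\begin{theorem}\label{th:main2}
Suppose that for some $\theta>0$,
\begin{equation}\label{eq:D2}
\sum_{q<T,\ P(q)\le1}\frac1{P(q)}\ll(\ln T)^{d-\theta},
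\end{equation}
and let $b=b(T)\in(0,1]$.
\begin{enumerate}
\item[(i)] If $V_{b,T}\to\infty$, the conclusion of Theorem \ref{th:main1} holds.
\item[(ii)] If $V_{b,T}\to\lambda\in(0,\infty)$, then $N_{b,T}$ converges in distribution to $\sum_{k\ge1}k\,\Pi_k$, where the $\Pi_k$ are independent Poisson variables with means $\lambda\omega_k$.
\end{enumerate}
In particular, for every $\xi>0$,
\[
\Vol\Big(\Big\{\beta\in[0,1):\ (\ln T)^d\min_{1\le q<T}P(q)\|q\beta\|\ge\xi\Big\}\Big)
\longrightarrow\exp\Big(-\frac{2^d\,\xi}{d!\,\zeta(d+1)}\Big).
\]
\end{theorem}

Condition \eqref{eq:D2} also holds for almost every $\ual$, and for every badly approximable number when $d=2$. These examples are verified in Section \ref{sec:end}.

The logarithmic conditions are used only for solutions near the boundary of the counting region. Away from the boundary, our results apply to algebraic numbers.

\begin{theorem}\label{th:main3}
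Suppose that $P(q)\gg_\kappa q^{-\kappa}$ for every $\kappa>0$. Fix $\eps\in(0,1/d)$, and let $N^{\eps}_{b,T}(\beta)$ count only those solutions for which
\[
\|q\alpha_1\|,\ldots,\|q\alpha_{d-1}\|\le T^{-\eps}\qquad\text{and}\qquad P(q)\ge T^{\eps}.
\]
Then statements \textup{(i)} and \textup{(ii)} of Theorem \ref{th:main2} hold for $N^\eps_{b,T}$, with both $M_{b,T}$ and $V_{b,T}$ replaced by $(1-d\eps)^dV_{b,T}$.
\end{theorem}

By Schmidt's theorem \cite{S70}, the hypothesis holds whenever $1,\alpha_1,\ldots,\alpha_{d-1}$ are algebraic and linearly independent over $\mathbb Q$.

The metric theory of these products begins with Gallagher's zero--one law \cite{G} and the counting theorem of Wang and Yu \cite{WY}. Zero--one laws on fibres were developed by Beresnevich, Haynes and Velani \cite{BHV}, Chow \cite{C}, and Chow and Technau \cite{CT1}. In \cite{CT2}, Chow and Technau obtained lower bounds of the expected order for the number of solutions on a fibre. Chow and Yang \cite{CY} treated lines in the plane by proving effective equidistribution in part of the cone of diagonal matrices, and Yang \cite{Y} proved an effective form of Ratner's theorem for root subgroups of $\SL_3(\bR)$.

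Limit laws have been obtained when all coordinates are random. Besides \cite{BFG}, we mention the central limit theorems for simultaneous approximation in \cite{DFV,BG19} and the Weibull laws along sparse sets of parameters in \cite{BG23}. We are not aware of an earlier limit law on a fibre. (The series given for the variance in \cite{BFG} sums to $4\zeta(3)\sigma_2^2$. Our normalization is computed in Section \ref{sec:var}.)

\section{Outline of the Proof Strategy}

Let $X=\SL_{d+1}(\bR)/\SL_{d+1}(\bZ)$ be the space of unimodular lattices, with invariant probability measure $\mu$. We write vectors as $v=(x_1,\ldots,x_d,y)$ and denote by $\nu$ the law of the lattice
\[
\Lambda_\beta:=\big\{(q\alpha_1+p_1,\ldots,q\alpha_{d-1}+p_{d-1},\,q\beta+p_d,\,q):\ p_i,q\in\bZ\big\}.
\]
For $t\in\bR^d$ we put $\Sigma(t):=t_1+\cdots+t_d$ and
\[
a(t):=\operatorname{diag}\big(e^{t_1},\ldots,e^{t_d},e^{-\Sigma(t)}\big).
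\]
In Section \ref{sec:tess} we separate the solutions into a bulk and a boundary. The bulk count is a sum of functions of the lattices $a(t)\Lambda_\beta$.

The measure $\nu$ lives on a single closed orbit of a one-parameter unipotent group, and $a(t)$ stretches this orbit by $e^{k(t)}$, where
\[
k(t):=t_d+\Sigma(t).
\]
Lattices with different values of $k(t)$ move at different speeds as $\beta$ varies, which makes them easy to decorrelate. The difficulty is that each level set of $k$ contains about $(\ln T)^{d-1}$ terms, all moving at the same speed.

We handle these terms by decreasing all the coordinates $t_d$ by a common amount, until some of the points are close to the wall $t_d=0$. There the corresponding lattices are almost periodic in $\beta$, and joint equidistribution can be proved directly. We then have to return to the original points. Section \ref{sec:pers} shows that equidistribution survives the return, although the time involved is much longer than the logarithm of the accuracy. The reason is that the local density of the measure, as a function of time and scale, is a subsolution of a discrete heat equation. Irregularities at fine scales therefore reach coarse scales only at diffusive speed.

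Section \ref{sec:corr} deduces that all correlations in the bulk are the same for $\nu$ as for $\mu$. Section \ref{sec:var} computes the variance and the cumulants for $\mu$. The boundary is estimated arithmetically in Section \ref{sec:bdry}, and the proofs are completed in Section \ref{sec:end}.

\section{Tessellations}\label{sec:tess}

Throughout, $L:=\ln T$ tends to infinity and $V_{b,T}\gg1$, so that $b\gg L^{-d}$. We use a parameter $w$ with
\[
L^{3/4}\le w\le\eps L\qquad\text{for a fixed }\eps<1/d .
\]
Until the end of Section \ref{sec:var}, the only assumption on $\ual$ is
\begin{equation}\label{eq:eta}
\eta_T:=\min\Big(1,\min_{1\le q\le T^{2d}}P(q)\Big)=e^{-o(w)} .
\end{equation}
A quantity is called \emph{negligible} if it is $O_A(L^{-A})$ for every $A$.

For $v$ with $y>0$ and $x_1\cdots x_{d-1}\neq0$, set
\[
\tau_i(v):=-\ln|x_i|\quad(i<d),\qquad
\tau_d(v):=\ln\big(y|x_1\cdots x_{d-1}|\big),\qquad
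\Nm(v):=y|x_1\cdots x_d| .
\]
Then $\Sigma(\tau(v))=\ln y$. The matrix $a(t)$ preserves $\Nm$ and subtracts $t$ from $\tau$. Lebesgue measure projects to $2^d\,d\tau\,d\!\Nm$. We define
\[
\Omega:=\big\{v:\ \tau_1(v),\ldots,\tau_d(v)\ge w,\ \ \Sigma(\tau(v))<L,\ \ \Nm(v)<b\big\},
\]
so that
\begin{equation}\label{eq:vol}
V_\Omega:=\Vol(\Omega)=\frac{2^d}{d!}\,b\,(L-dw)^d\asymp bL^d .
\end{equation}
The \emph{bulk count} $N_\Omega(\beta):=|\Lambda_\beta\cap\Omega|$ is the number of solutions $q$ in
\[
Q_\Omega:=\big\{1\le q<T:\ \|q\alpha_i\|\le e^{-w}\ (i<d),\ \ P(q)\ge e^w\big\}.
\]

The projection of $a(t)\Lambda_\beta$ along the $x_d$-axis does not depend on $\beta$. We write it as $e^{-t_d/d}\Delta(t)$, where $\Delta(t)$ is a unimodular lattice in $\bR^d$.

\begin{lem}\label{l:minima}
Let $t\in[0,\infty)^d$ and $\Sigma(t)\le2dL$. Every nonzero vector of $\Delta(t)$ has maximum norm at least $\eta_T^{1/d}$. All successive minima of $\Delta(t)$ and of its dual are $O(\eta_T^{-1})$.
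\end{lem}

\begin{proof}
A nonzero vector of norm less than $1$ has $1\le|q|\le T^{2d}$. The product of its coordinates is then at least $P(|q|)\ge\eta_T$ in absolute value. The second assertion follows from Minkowski's second theorem and Mahler's duality.
\end{proof}

For $t\in\bN_o^d$, where $\bN_o=\bN\cup\{0\}$, let
\[
Q(t):=\big\{q\ge1:\ \lfloor-\ln\|q\alpha_i\|\rfloor=t_i\ (i<d),\ \ \lfloor\ln P(q)\rfloor=t_d\big\}.
\]

\begin{lem}\label{l:bohr}
\textup{(i)} If $\Sigma(t)\le L$ and $g\in\bN$, then
\[
|Q(t)\cap g\bZ|\ll e^{t_d}\big(g^{-1}+\eta_T^{-1}e^{-t_d/d}\big).
\]
\textup{(ii)} We have $\sum_{q\in Q_\Omega}2b/P(q)=V_\Omega+o(1)$.
\end{lem}

\begin{proof}
The elements of $Q(t)$ give distinct points of $e^{-t_d/d}\Delta(t)$ in the fixed bounded region
\[
e^{-1}<|x_1|,\ldots,|x_{d-1}|\le1,\qquad 1\le y|x_1\cdots x_{d-1}|<e .
\]
When $t_1,\ldots,t_{d-1}\ge1$, they give all such points.

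The condition $g\mid q$ defines a sublattice of $\Delta(t)$ of covolume $g$, whose successive minima $\lambda_i$ are at least $\eta_T^{1/d}$. It has $O\big(\prod_i(1+e^{t_d/d}/\lambda_i)\big)$ points of norm $O(e^{t_d/d})$. This proves (i).

The sum in (ii) over $Q_\Omega\cap Q(t)$ is a Riemann sum for the function $2b/(y|x_1\cdots x_{d-1}|)$ on a part of the above region cut out by boundedly many smooth hypersurfaces. Its mesh is $O(\eta_T^{-1}e^{-w/d})$. The corresponding integral is the volume of $\{v\in\Omega:\tau(v)\in t+[0,1)^d\}$. Summing over the $O(L^d)$ relevant $t$ proves (ii).
\end{proof}

\section{Persistence of equidistribution}\label{sec:pers}

\subsection{Basic estimates}
Let $u_0(s)$ be the linear map that adds $sy$ to $x_d$. For $1\le i<d$, let $u_i(s)$ add $sx_i$ to $x_d$. These maps generate a group $U\simeq\bR^d$, and
\begin{gather}
\Lambda_{\beta+s}=u_0(s)\Lambda_\beta,\qquad
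\Lambda_{\beta+h\alpha_i}=u_i(h)\Lambda_\beta\quad(h\in\bZ,\ 1\le i<d),\label{eq:shift}\\
a(t)u_0(s)a(-t)=u_0(e^{k(t)}s),\qquad a(t)u_i(s)a(-t)=u_i(e^{t_d-t_i}s).\label{eq:conj}
\end{gather}
We set $g_\ell:=a(0,\ldots,0,\ell)$. We also let $\mathsf b_\ell$ multiply $x_d$ by $e^\ell$ and the other coordinates by $e^{-\ell/d}$.

All these matrices act diagonally on $X^m=G/\Gamma$, where $G:=\SL_{d+1}(\bR)^m$ and $\Gamma:=\SL_{d+1}(\bZ)^m$. We write $\mu$ for the invariant probability measure on $X^m$ as well. Distances come from a right-invariant Riemannian metric on $G$. We put $\|\varphi\|:=\sup|\varphi|+\Lip(\varphi)$ and note that $\Lip(\varphi\circ g)\le\|\Ad g\|\Lip(\varphi)$.

The complement of a ball of radius $R$ about a fixed point of $X^m$ has measure $O(e^{-cR})$. We also use three standard consequences of the spectral gap, in which $c>0$ and the implied constants depend only on $d,m,r$:
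\begin{gather}
\Big\|\frac1J\sum_{j<J}\varphi\circ u_i(js)-\mu(\varphi)\Big\|_{L^2(X^m)}\ll J^{-c}\|\varphi\|\qquad(s\ge1),\label{eq:mix}\\
\Big|\int_{U\bZ^{d+1}}\varphi(\mathsf b_\ell z)\,dz-\mu(\varphi)\Big|\ll e^{-c\ell}\|\varphi\|\qquad(\ell\ge0),\label{eq:horo}\\
\Big|\int_X\prod_{i=1}^r\varphi_i\circ a(t^{(i)})\,d\mu-\prod_{i=1}^r\mu(\varphi_i)\Big|\ll e^{-c\min_{i\ne j}|t^{(i)}-t^{(j)}|}\prod_{i=1}^r\|\varphi_i\|.\label{eq:multi}
\end{gather}
Here $dz$ is the invariant probability measure on the compact orbit $U\bZ^{d+1}\subset X$. The first estimate follows from the decay of matrix coefficients, and the second is the equidistribution of expanding horospheres; see \cite{KM} for both. The third is proved in \cite{BEG}. They are usually stated for smooth compactly supported functions. The Lipschitz versions follow by mollifying and cutting off the cusp.

\begin{definition}
A probability measure $\vartheta$ on $X^m$, depending on $L$, is \emph{uniform with exponent $\kappa>0$} if
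\[
\sup\big\{|\vartheta(\varphi)-\mu(\varphi)|:\ |\varphi|\le1,\ \Lip(\varphi)\le e^{\kappa w}\big\}
\]
is negligible. It is \emph{uniform} if this holds for some fixed $\kappa>0$. A random point is uniform if its law is uniform.
\end{definition}

Translation by an element of $G$ of norm $e^{o(w)}$ preserves uniformity. Translation by an element of norm $e^{cw}$ lowers the exponent by $O(c)$, so this trivial argument fails unless $c$ is small. For $u_0$-invariant measures much more is true.

\begin{prop}\label{p:pers}
Let $\vartheta$ be a uniform measure on $X^m$ which is invariant under $u_0(\bR)$. If $0\le t_*\ll L$, then $(g_{t_*})_*\vartheta$ is uniform.
\end{prop}

The one-step estimate below is a form of the subcritical multislicing inequality of B\'enard and He \cite{BH}. The final passage from almost full dimension to equidistribution goes back to Venkatesh \cite{V}. Our use of the one-step estimate is to iterate it as a random walk in the scale.

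\subsection{The one-step estimate}
Let $\kappa$ be an exponent for $\vartheta$, and set
\[
\delta:=e^{-\kappa w/2},\qquad J_0:=\lceil L^{3/5}\rceil,\qquad \ell:=t_*/J_0\ll L^{2/5},\qquad E:=(\ln L)^2 .
\]
The groups $u_0(\bR)$ and $\{g_\ell\}$ lie in the copy of $\SL_2(\bR)$ acting on $(x_d,y)$. Under this group, the Lie algebra $\mathfrak g$ of $G$ is a sum of irreducible representations of dimensions $1$, $2$ and $3$. We can therefore write its elements as $p=(p_0,p_1,p_2)$, where $p_i$ is a vector-valued polynomial of degree at most $i$, in such a way that the $i$-th component of $\Ad(g_\ell u_0(s))p$ has coefficients
\[
e^{(i-2j)\ell}\,p_i^{(j)}(s)/j!,\qquad 0\le j\le i .
\]
Let $|p_i|$ be the maximum norm of the coefficients. For $n=(n_1,n_2)\in\bZ^2$, put $\delta_i:=\delta e^{-n_i\ell}$ and
\[
B_n:=\{|p_0|\le\delta,\ |p_1|\le\delta_1,\ |p_2|\le\delta_2\},\qquad
B_n(s):=\Ad(g_\ell u_0(s))^{-1}B_n .
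\]
Thus $B_n(s)$ is given by $|p_0|\le\delta$ and
\[
|p_1(s)|\le\delta_1e^{-\ell},\quad|p_1'|\le\delta_1e^{\ell},\quad
|p_2(s)|\le\delta_2e^{-2\ell},\quad|p_2'(s)|\le\delta_2,\quad|p_2''|\le2\delta_2e^{2\ell}.
\]
We only use $|n|\le2L^{1/3}$ and $s\in[0,1]$. Since $\frac13+\frac25<\frac34$, each of these boxes contains a ball of radius $\delta e^{-o(w)}$ and lies in a ball of radius $\delta e^{o(w)}$.

For a measure $\vartheta$ on $X^m$, let $\tilde\vartheta$ be its $\Gamma$-invariant lift to $G$, and let $m_G:=\tilde\mu$. The local density of $\vartheta$ is
\[
\rho_\vartheta(h\Gamma,B):=\frac{\tilde\vartheta(\exp(B)h)}{m_G(\exp B)} .
\]
It counts multiplicities, so injectivity radii play no role below. By unfolding,
\begin{equation}\label{eq:unfold}
\int_{X^m}\rho_\vartheta(z,B)\,d\mu(z)=\vartheta(X^m).
\end{equation}
Finally, let
\[
(\xi_0,\xi_1,\xi_2,\xi_3):=\big((-1,-2),(-1,0),(1,0),(1,2)\big),\qquad
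(\pi_0,\pi_1,\pi_2,\pi_3):=\big(\tfrac13,\tfrac16,\tfrac16,\tfrac13\big).
\]
The essential property of these data is that $\sum_i\pi_i\xi_i=0$.

\begin{lem}\label{l:step}
Let $\vartheta$ be any probability measure on $X^m$, and let $|n|\le L^{1/3}$. For all $(z,s)\in X^m\times[0,1]$ outside a set of $(\vartheta\times\Vol)$-measure $O(e^{-E/3})$,
\[
\ln\rho_\vartheta(z,B_n(s))\le\sum_{i=0}^3\pi_i\ln\rho_\vartheta(z,B_{n+\xi_i})+O(E).
\]
\end{lem}

\begin{proof}
We first prove a linear statement. If $\lambda$ is a compactly supported probability measure on $\mathfrak g$, then outside a set of $(p,s)$ of probability $O(e^{-E/3})$,
\begin{equation}\label{eq:linear}
\ln\lambda\big(p+2B_n(s)\big)\le\sum_{i=0}^3\pi_i\ln\lambda\big(p+\tfrac12B_{n+\xi_i}\big)+O(E).
\end{equation}

For a finitely valued function $D$ of $p$, let $I(D):=-\ln\lambda(\{D=D(p)\})$, and put $I(D\,|\,D'):=I(D,D')-I(D')\ge0$. Write $F\preceq F'$ if $F\le F'+O(E)$ outside a set of probability $O(e^{-E})$. We have two rules.
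\begin{enumerate}
\item[(a)] If $D'$ determines $D$ up to $e^{O(E)}$ possibilities, then $I(D\,|\,D')\preceq0$.
\item[(b)] $I(D\,|\,D',D'')\preceq I(D\,|\,D')$.
\end{enumerate}
Both follow from Markov's inequality. Indeed, the mean of $\exp I(D\,|\,D')$ is at most the number of possibilities, and the mean of $\exp\big(I(D\,|\,D',D'')-I(D\,|\,D')\big)$ is at most $1$.

Write $[x]_\rho:=\lfloor x/\rho\rfloor$, coordinatewise. Define
\begin{align*}
D_0&:=\big([p_0]_\delta,[p_1]_{\delta_1e^\ell},[p_2]_{\delta_2e^{2\ell}}\big),\\
D_1&:=\big(D_0,[p_2]_{\delta_2}\big),& Y_1(s)&:=\big[(p_2(s),p_2'(s))\big]_{\delta_2},\\
D_2&:=\big(D_1,[p_1]_{\delta_1e^{-\ell}}\big),& Y_2(s)&:=[p_1(s)]_{\delta_1e^{-\ell}},\\
D_3&:=\big(D_2,[p_2]_{\delta_2e^{-2\ell}}\big),& Y_3(s)&:=[p_2(s)]_{\delta_2e^{-2\ell}}.
\end{align*}
For fixed $s$, the variable $D_{i-1}$ determines $D_0,Y_1,\ldots,Y_{i-1}$ up to $O(1)$ possibilities. The chain rule, (a) and (b) give
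\begin{equation}\label{eq:chain}
I(D_0)+\sum_{i=1}^3I(Y_i(s)\,|\,D_{i-1})\preceq I\big(D_0,Y_1(s),Y_2(s),Y_3(s)\big).
\end{equation}

Choose $s_1,s_2,s_3\in[0,1]$ independently. With probability $1-O(e^{-E})$ they are $e^{-E}$-separated. Lagrange interpolation then gives
\[
I(D_2\,|\,D_1)\preceq\sum_{j=1}^2I(Y_2(s_j)\,|\,D_1),\qquad
I(D_3\,|\,D_2)\preceq\sum_{j=1}^3I(Y_3(s_j)\,|\,D_2).
\]
Next write $p_2(x)=\sum_jc_j(x-s_j)^2$ and $C_j:=[c_j]_{\delta_2}$. Then $Y_1(s_j)$ determines the two variables $C_i$ with $i\ne j$, and $(D_0,C_1,C_2,C_3)$ determines $D_1$, in each case up to $e^{O(E)}$ possibilities. Two applications of (b) give
\[
2I(C_1,C_2,C_3\,|\,D_0)\preceq\sum_{i<j}I(C_i,C_j\,|\,D_0),
\]
and hence
\[
2I(D_1\,|\,D_0)\preceq\sum_{j=1}^3I(Y_1(s_j)\,|\,D_0).
\]
For a large constant $C$, let $f(p)$ be the measure of the set of $s$ with $I(Y_1(s)\,|\,D_0)<\frac23I(D_1\,|\,D_0)-CE$. The last display gives $\lambda(f^3)\ll e^{-E}$, so $\lambda(f)\ll e^{-E/3}$. The same reasoning applies to $Y_2$ and $Y_3$, with the fractions $\frac12$ and $\frac13$. Inserting these bounds in \eqref{eq:chain}, we obtain
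\[
\sum_{i=0}^3\pi_iI(D_i)\le I\big(D_0,Y_1(s),Y_2(s),Y_3(s)\big)+O(E)
\]
outside a set of probability $O(e^{-E/3})$.

It remains to pass from cells to centred boxes. Each point belongs to $\mathcal C+2B_n(s)$ for only $O(1)$ level sets $\mathcal C$ of $(D_0,Y_1,Y_2,Y_3)$. So Markov's inequality gives
\[
I(D_0,Y_1,Y_2,Y_3)\preceq-\ln\lambda(p+2B_n(s)).
\]
Subdividing the level sets of $D_i$ into $O(1)$ pieces and using (a), we also get
\[
-\ln\lambda(p+\tfrac12B_{n+\xi_i})\preceq I(D_i).
\]
This proves \eqref{eq:linear}.

Now let $\mathcal O\subset\mathfrak g$ be the ball of radius $\delta^{3/4}$. For $p\in\mathcal O$ and any of our boxes $B$, the Baker--Campbell--Hausdorff formula gives
\[
\exp(p+\tfrac12B)\subset\exp(B)\exp(p)\subset\exp(p+2B),
\]
because the error terms are $O(\delta^{7/4}e^{o(w)})$. Moreover, $B_n(s)$ has the same volume as $B_n$, and $\ln\Vol(B_n)=\sum_i\pi_i\ln\Vol(B_{n+\xi_i})$.

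Given $h\in G$, apply \eqref{eq:linear} to the normalized pull-back of $\tilde\vartheta$ to $2\mathcal O$ under $p\mapsto\exp(p)h$. It shows that the part of $\exp(\mathcal O)h\times[0,1]$ on which the inequality of the lemma fails has measure $O\big(e^{-E/3}\tilde\vartheta(\exp(2\mathcal O)h)\big)$. Integrating over $h\Gamma\in X^m$ and using \eqref{eq:unfold} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:pers}}
Let $\vartheta_j:=(g_{j\ell})_*\vartheta$. Choose $z_0$ according to $\vartheta$, and set $z_{j+1}:=g_\ell u_0(s_j)z_j$ with independent uniformly distributed $s_j\in[0,1]$. Since $\vartheta_j$ is $u_0$-invariant, $z_j$ has law $\vartheta_j$, and
\[
\rho_{\vartheta_{j+1}}(z_{j+1},B_n)=\rho_{\vartheta_j}(z_j,B_n(s_j)).
\]
Put $h_j(n):=\ln\rho_{\vartheta_j}(z_j,B_n)$. We claim that, outside an event of negligible probability,
\begin{align}
h_0(n)&\le E&&(|n|\le2L^{1/3}),\label{eq:h1}\\
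h_j(n)&\le O(L)&&(|n|\le2L^{1/3},\ j\le J_0),\label{eq:h2}\\
h_{j+1}(n)&\le\sum_i\pi_ih_j(n+\xi_i)+O(E)&&(|n|\le L^{1/3},\ j<J_0).\label{eq:h3}
\end{align}
There are only $L^{O(1)}$ pairs $(j,n)$, so \eqref{eq:h3} follows from Lemma \ref{l:step}.

For \eqref{eq:h1}, let $Z:=\{z:\rho_\vartheta(z,B_n)>e^E\}$. On the $e^{-\kappa w}$-neighbourhood of $Z$ we have $\rho_\vartheta(\cdot,2B_n)\gg e^E$. By \eqref{eq:unfold}, this neighbourhood has $\mu$-measure $O(e^{-E})$. Testing uniformity on $\max(0,1-e^{\kappa w}\dist(\cdot,Z))$ shows that $\vartheta(Z)$ is negligible.

For \eqref{eq:h2}, uniformity shows that $z_0$ lies within distance $w$ of a fixed point, outside a negligible event. Then every $z_j$ has a representative $h$ of norm $e^{O(L)}$. Each $\Gamma$-orbit meets $\exp(B_n)h$ in at most $e^{O(L)}$ points, which gives \eqref{eq:h2}.

Consider the random walk on $\bZ^2$ that starts at $0$ and takes the step $\xi_i$ with probability $\pi_i$. It has mean zero. By Hoeffding's inequality, it leaves $\{|n|\le L^{1/3}\}$ within $J_0$ steps with probability $O(\exp(-cL^{1/15}))$. Iterate \eqref{eq:h3} along this walk, using \eqref{eq:h2} if it leaves and \eqref{eq:h1} otherwise. We obtain
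\[
h_{J_0}(0)\le O(J_0E)+O\big(L\exp(-cL^{1/15})\big)=o(w).
\]

Thus $\vartheta_{J_0}=(g_{t_*})_*\vartheta$ differs by a negligible mass from its restriction $\vartheta'$ to a set on which $\rho_{\vartheta_{J_0}}(\cdot,B_0)\le e^{o(w)}$. It follows that $\rho_{\vartheta'}(z,\frac13B_0)\le e^{o(w)}$ for every $z$. By unfolding, every Lipschitz function $\Phi\ge0$ satisfies
\[
\vartheta'(\Phi)\le e^{o(w)}\mu(\Phi)+O(\delta\Lip(\Phi)).
\]
Let $|\varphi|\le1$ and $\Lip(\varphi)\le e^{\kappa'w}$. Take $J:=\lfloor\delta^{-1/4}\rfloor$ and
\[
\Phi:=\Big|\frac1J\sum_{j<J}\varphi\circ u_0(j)-\mu(\varphi)\Big|.
\]
By invariance and \eqref{eq:mix}, up to a negligible term,
\[
|\vartheta_{J_0}(\varphi)-\mu(\varphi)|\le\vartheta_{J_0}(\Phi)\ll\big(e^{o(w)}J^{-c}+\delta J^2\big)e^{\kappa'w}.
\]
This is negligible when $\kappa'$ is small. \qed

\section{Correlations on homogeneous spaces}\label{sec:corr}

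The following lemma is a variant of the argument used in \cite{BEG} to separate factors moving at different speeds. We allow the slow factor to be merely almost periodic.

\begin{lem}\label{l:dec}
Let $z(\beta)\in X^m$ and $z'(\beta)\in X^{m'}$, $\beta\in\bR/\bZ$, be uniform, the first with exponent $\kappa$. Suppose that for some $\gamma\in\bR$, some $0\le i<d$ and all $\beta$,
\[
z(\beta+\gamma)=u_i(s)z(\beta)\qquad\text{and}\qquad z'(\beta+\gamma)=hz'(\beta),
\]
where $1\le s\le e^{\kappa w/10}$ and $\dist(h,\mathrm{id})\le e^{-\eta w}$ for a fixed $\eta>0$. Then $(z,z')$ is uniform.
\end{lem}

\begin{proof}
Let $\varphi$ be a function on $X^m\times X^{m'}$ with $|\varphi|\ll1$ and $\Lip(\varphi)\ll e^{\kappa'w}$, where $\kappa'$ is small. Since $z'$ is uniform, we may subtract $\int\varphi(x,\cdot)\,d\mu(x)$ and assume that this integral vanishes. Put
\[
J:=\big\lfloor e^{\min(\eta/2,\kappa/10)w}\big\rfloor,\qquad
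\bar\varphi(x,x'):=\frac1J\sum_{j<J}\varphi(u_i(js)x,x').
\]
Averaging over the shifts $\beta\mapsto\beta+j\gamma$ gives
\[
\int_0^1\varphi(z,z')\,d\beta=\int_0^1\bar\varphi(z,z')\,d\beta+O\big(e^{(\kappa'-\eta/2)w}\big).
\]
Outside a negligible event, $z'$ lies in the ball of radius $\kappa'w$ about a fixed point. This ball has an $e^{-2\kappa'w}$-net $\mathcal N$ with $e^{O(\kappa'w)}$ elements. On that event,
\[
|\bar\varphi(z,z')|\le\Phi(z)+O(e^{-\kappa'w}),\qquad\text{where}\quad\Phi(x):=\max_{x'\in\mathcal N}|\bar\varphi(x,x')|.
\]
The function $\Phi$ is bounded, and $\Lip(\Phi)\ll(Js)^2e^{\kappa'w}=o(e^{\kappa w})$. So its mean along $z$ is $\mu(\Phi)$ up to a negligible error. Finally, $\mu(\Phi)\ll e^{O(\kappa'w)}J^{-c}$ by \eqref{eq:mix}, and this is negligible for small $\kappa'$.
\end{proof}

\begin{prop}\label{p:sep}
Let $L$ run through a sequence tending to infinity. Suppose that $t^{(1)},\ldots,t^{(m)}\in\bR_+^d$ satisfy
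\[
t^{(j)}_i\gg w,\qquad \Sigma(t^{(j)})\le dL+o(w),\qquad |t^{(j)}-t^{(j')}|\gg w\quad(j\ne j').
\]
Then, along a subsequence, $\big(a(t^{(1)})\Lambda_\beta,\ldots,a(t^{(m)})\Lambda_\beta\big)$ is uniform in $X^m$.
\end{prop}

\begin{proof}
We use induction on $m$. After passing to subsequences, each difference considered below is either $o(w)$ or $\gg w$ in absolute value. Changing the points by $o(w)$ does not affect the conclusion.

\smallskip
\emph{Different speeds.} Suppose that the numbers $k(t^{(j)})$ are not all equal up to $o(w)$, and let $k$ be the largest of them. Adjust $t_d^{(j)}$ so that each value $k-o(w)$ becomes exactly $k$. Let $z$ consist of the corresponding lattices, and let $z'$ consist of the others. Both are uniform by induction. By \eqref{eq:shift} and \eqref{eq:conj}, Lemma \ref{l:dec} applies with $\gamma=e^{-k}$, $i=0$ and $s=1$.

\smallskip
We may now assume that all the $k(t^{(j)})$ are equal. Then the law of the tuple is $u_0$-invariant, and this remains true when we subtract a common number from all the $t_d^{(j)}$. By Proposition \ref{p:pers}, it suffices to prove uniformity after a subtraction that makes
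\[
\min_jt_d^{(j)}=c_0w ,
\]
where $c_0>0$ is a small constant at our disposal. There are three cases.

\smallskip
\emph{One point.} Let $m=1$ and $t=t^{(1)}$. For small $c_0$ we have $t_i-t_d\gg w$ for all $i<d$. By \eqref{eq:conj}, the lattices
\[
a(t)u_1(s_1)\cdots u_{d-1}(s_{d-1})\Lambda_\beta,\qquad s_i\in[0,1],
\]
are within $e^{-cw}$ of $a(t)\Lambda_\beta$. When the $s_i$ and $\beta$ are uniformly distributed, their law is the invariant measure on the compact orbit $Ua(t)\Lambda_0$. Now
\[
a(t)\Lambda_0=e^{-t_d/d}\Delta(t)\oplus e^{t_d}\bZ=h\,\mathsf b_{t_d}\bZ^{d+1},
\]
where $h\in\SL_d(\bR)$ acts on the coordinates other than $x_d$. By Lemma \ref{l:minima} we can take $\|h\|=e^{o(w)}$. Since $h$ normalizes $U$, uniformity follows from \eqref{eq:horo}.

\smallskip
\emph{All points near the wall.} Suppose that $m\ge2$ and $t_d^{(j)}=c_0w+o(w)$ for every $j$. Since the points are separated, there is $i<d$ for which the numbers $t_i^{(j)}-t_d^{(j)}$ are not all equal up to $o(w)$. They are positive when $c_0$ is small. Adjust those that are minimal up to $o(w)$ so that they all equal $\ln q$ for one integer $q$. Let $z$ consist of the corresponding lattices and $z'$ of the others. Both are uniform by induction, and Lemma \ref{l:dec} applies with $\gamma=q\alpha_i$ and $s=1$.

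\smallskip
\emph{Only some points near the wall.} In the remaining case, let $z'$ consist of the lattices with $t_d^{(j)}=c_0w+o(w)$, and let $z$ consist of the others. By induction, $z'$ is uniform for each fixed $c_0>0$. The induction hypothesis applies to $z$ even when $c_0=0$. Therefore $z$ is uniform with an exponent $\kappa$ independent of $c_0$, provided that $c_0$ is small.

The stabilizer of $a(t)\Lambda_\beta$ in $U\simeq\bR^d$ is the lattice
\[
\mathcal L(t)=e^{(1+1/d)t_d}\Delta(t)^*,
\]
which does not depend on $\beta$. For the points occurring in $z'$, Lemma \ref{l:minima} shows that $U/\mathcal L(t)$ has diameter $e^{O(c_0w)}$. By the pigeonhole principle, there is an integer $s$ with $1\le s\le e^{O(c_0w)}$ such that $u_0(s)$ is within $e^{-c_0w}$ of all these lattices $\mathcal L(t)$. Hence
\[
u_0(s)z'(\beta)=hz'(\beta),\qquad\dist(h,\mathrm{id})\ll e^{-c_0w},
\]
with $h$ independent of $\beta$. For small $c_0$ we have $s\le e^{\kappa w/10}$. Lemma \ref{l:dec} now applies with $i=0$ and $\gamma=se^{-k}$, where $k$ is the common value of the $k(t^{(j)})$.
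\end{proof}

We shall apply this proposition to counting functions, which are discontinuous. Call a function $\varphi$ on $X$ \emph{regular} if $|\varphi|\le L^{O(1)}$ and, for all $0<\eta<1$, the set
\[
\mathcal S_\eta:=\{x:\ \varphi\text{ is not constant on the ball of radius $\eta$ about }x\}
\]
has measure at most $L^{O(1)}\eta$. Such a function has Lipschitz approximations. Namely, put
\[
\varphi^\eta(x):=\inf_{x'}\big(\varphi(x')+2\eta^{-1}\sup|\varphi|\,\dist(x,x')\big),\qquad
\chi^\eta:=\max\big(0,1-\eta^{-1}\dist(\cdot,\mathcal S_\eta)\big).
\]
Then
\begin{equation}\label{eq:approx}
|\varphi-\varphi^\eta|\le L^{O(1)}\chi^\eta,\qquad
\mu(\chi^\eta)\le L^{O(1)}\eta,\qquad
\|\varphi^\eta\|+\|\chi^\eta\|\le L^{O(1)}\eta^{-1}.
\end{equation}

\begin{theorem}\label{th:comp}
Fix $r\ge1$. Uniformly over $t^{(1)},\ldots,t^{(r)}\in[w/2,L]^d$ and over regular functions $\varphi_1,\ldots,\varphi_r$ with given implied constants, the difference
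\[
\int\prod_{i=1}^r\varphi_i\circ a(t^{(i)})\,d\nu-\int\prod_{i=1}^r\varphi_i\circ a(t^{(i)})\,d\mu
\]
is negligible.
\end{theorem}

\begin{proof}
We first prove this for Lipschitz functions with $\|\varphi_i\|\le L^{O(1)}$. Suppose that the difference exceeds $L^{-A}$ in absolute value along some sequence. After passing to a subsequence, the points fall into clusters of diameter $o(w)$, at mutual distances $\gg w$. Choose a point $t$ in each cluster. The product over the cluster is $\Phi\circ a(t)$, where $|\Phi|\le L^{O(1)}$ and $\Lip(\Phi)\le e^{o(w)}$. By Proposition \ref{p:sep} and \eqref{eq:multi}, both integrals equal the product of the numbers $\mu(\Phi)$, up to a negligible error, along a further subsequence. This is a contradiction.

For regular functions, use \eqref{eq:approx} with $\eta=L^{-A}$. The Lipschitz case gives $\nu(\chi^\eta\circ a(t))\ll L^{O(1)-A}$, and $A$ is arbitrary.
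\end{proof}

\section{Estimating the variance and the cumulants}\label{sec:var}

All means, variances and cumulants in this section refer to $\mu$. Write $\Lambda^{\mathrm{pr}}$ for the set of primitive vectors of $\Lambda$. Since $d+1\ge3$, the formulas of Siegel and Rogers \cite{R} state that, for nonnegative Borel functions $f$ and $F$,
\begin{equation}\label{eq:rogers}
\int_X\sum_{v\in\Lambda^{\mathrm{pr}}}f(v)\,d\mu=\frac{\int f}{\zeta(d+1)},\qquad
\int_X\sum_{\substack{v,v'\in\Lambda^{\mathrm{pr}}\\ v'\ne\pm v}}F(v,v')\,d\mu=\frac{\iint F}{\zeta(d+1)^2}.
\end{equation}
In particular, if $f$ is bounded and has bounded support in $\{y>0\}$, then
\begin{equation}\label{eq:varf}
\Var\Big(\sum_{v\in\Lambda^{\mathrm{pr}}}f(v)\Big)=\frac{\int f^2}{\zeta(d+1)} .
\end{equation}

For $K\le L$, put $f_K(v):=\sum_{m\le K}\chi_\Omega(mv)$. This function is supported in the union of the tiles
\[
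\mathcal T_t:=\{v:\ \tau(v)\in t+[0,1)^d,\ \Nm(v)<b\},\qquad t\in\cF:=\bZ^d\cap[w/2,L]^d .
\]
Each tile has volume $2^db$, and the sets $a(t)\mathcal T_t$ lie in a fixed bounded set. Apart from $\tau$ within $O(\ln K)$ of the boundary of the simplex defining $\Omega$, we have $f_K=\min\big(K,\lfloor(b/\Nm)^{1/(d+1)}\rfloor\big)\chi_\Omega$ almost everywhere. Hence, for fixed $K$ and $r$,
\begin{equation}\label{eq:fr}
\frac{\int f_K^r}{\zeta(d+1)}=(c_{r,K}+o(1))V_\Omega,\qquad\text{where}\quad c_{r,K}:=\sum_{k\ge1}\min(k,K)^r\omega_k .
\end{equation}
Summation by parts shows that, as $K\to\infty$,
\begin{equation}\label{eq:climit}
c_{1,K}\to1\qquad\text{and}\qquad c_{2,K}\to\frac1{\zeta(d+1)}\sum_{k\ge1}\frac{2k-1}{k^{d+1}}=\sigma_d^2 .
\end{equation}

Let $n_t(\Lambda):=|\Lambda^{\mathrm{pr}}\cap\mathcal T_t|$. For $t\ne t'$,
\begin{equation}\label{eq:nt}
\mu(n_t)\ll b,\qquad\mu(n_t(n_t-1))\ll b^2,\qquad\mu(n_tn_{t'})\ll b^2,\qquad\mu(n_t^{5/2})\ll1 .
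\end{equation}
The first three bounds come from \eqref{eq:rogers}. The last holds because the number of lattice points in a bounded set belongs to $L^p(\mu)$ for $p<d+1$; see \cite[Lemmas 3.1 and 3.10]{EMM}.

With $H:=\exp((\ln\ln L)^2)$, define
\[
W_{t,K}:=\sum_{v\in\Lambda^{\mathrm{pr}}\cap\mathcal T_t}f_K(v),\qquad
S:=\sum_{t\in\cF}W_{t,L},\qquad
S_K:=\sum_{t\in\cF}\min(W_{t,K},H).
\]
Any function of $W_{t,K}$ which is bounded by $L^{O(1)}$ has the form $\varphi\circ a(t)$ with $\varphi$ regular. Indeed, $(f_K\chi_{\mathcal T_t})\circ a(-t)$ is locally constant off $O(K)$ bounded pieces of smooth hypersurfaces. By \eqref{eq:rogers}, a primitive vector lies within $O(\eta)$ of them with probability $O(K\eta)$.

\begin{prop}\label{p:var}
For fixed $K$,
\[
\Var(S_K)=(c_{2,K}+o(1))V_\Omega\qquad\text{and}\qquad
\Var(S-S_K)\le\big(O(K^{-1})+o(1)\big)V_\Omega ,
\]
where the constant in $O(K^{-1})$ depends only on $d$.
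\end{prop}

\begin{proof}
Let $R_t:=\max(W_{t,K}-H,0)$. Since $W_{t,K}\le Kn_t$, \eqref{eq:nt} gives
\[
\mu(R_t^2)\ll_K\min(b^2,H^{-1/2})\le bH^{-1/4}.
\]
Truncating $R_t$ at $L^A$ changes it by $O(L^{-A/4})$ in $L^2$ and makes it regular. So \eqref{eq:approx} and \eqref{eq:multi} give $\Cov(R_t,R_{t'})\ll L^{-2d-1}$ when $|t-t'|>C\ln L$ and $C$ is large. Therefore
\[
\Var\Big(\sum_tR_t\Big)\ll_K L^d(\ln L)^dbH^{-1/4}+L^{-1}=o(V_\Omega).
\]
The first assertion now follows from \eqref{eq:varf} and \eqref{eq:fr}. The second follows from \eqref{eq:varf} and
\[
\|f_L-f_K\|_{L^2}\le V_\Omega^{1/2}\sum_{m>K}m^{-(d+1)/2}\ll(V_\Omega/K)^{1/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:cum}
For fixed $K$ and $r\ge1$,
\[
\Cum_r(S_K)=(c_{r,K}+o(1))V_\Omega+O\big(b^2L^{d+o(1)}\big).
\]
\end{prop}

\begin{proof}
Write $Z_t:=\min(W_{t,K},H)$, and expand $\Cum_r(S_K)$ as the sum of the joint cumulants
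\begin{equation}\label{eq:cum}
\Cum(Z_{t^{(1)}},\ldots,Z_{t^{(r)}})=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{I\in\mathcal P}\mu\Big(\prod_{i\in I}Z_{t^{(i)}}\Big),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\ldots,r\}$.

Spread-out tuples are treated as in \cite{BG20}. Given $A$, choose constants $1=C_0<C_1<\cdots<C_{r^2}$, each sufficiently large in terms of $A$ and the preceding one. If a tuple has diameter greater than $C_{r^2}\ln L$, then some interval $(C_j\ln L,C_{j+1}\ln L]$ contains none of its pairwise distances. The tuple splits into at least two clusters, of diameter at most $C_j\ln L$ and at mutual distances greater than $C_{j+1}\ln L$. By \eqref{eq:approx} and \eqref{eq:multi}, every moment in \eqref{eq:cum} factors over the clusters up to $O(L^{-A})$. Joint cumulants of independent groups vanish, so \eqref{eq:cum} is $O(H^rL^{-A})$. For large $A$, these tuples contribute $O(b^2)$ in total.

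There remain $L^{d+o(1)}$ tuples. By \eqref{eq:nt}, every term of \eqref{eq:cum} is $O(H^rb^2)$, except for the term $\mu(Z_t^r)$ of a constant tuple. Separating the cases $n_t\le1$ and $n_t\ge2$ gives
\[
\mu(Z_t^r)=\frac1{\zeta(d+1)}\int_{\mathcal T_t}f_K^r+O(H^rb^2).
\]
Since $H=L^{o(1)}$, the proposition follows from \eqref{eq:fr}.
\end{proof}

\section{Estimating the boundary terms}\label{sec:bdry}

In this section $w=L^{3/4}$, and we assume the hypotheses of Theorem \ref{th:main1} or of Theorem \ref{th:main2}. We may take $\theta\le1/4$. Put $\psi(q):=\min(1/2,b/P(q))$, and let $\chi_q$ be the indicator function of $\{\beta:\|q\beta\|<\psi(q)\}$. In both cases \eqref{eq:D1} holds, and
\begin{equation}\label{eq:small}
\sum_{q<T,\ P(q)\le1}\psi(q)\ll bL^{d-\theta}.
\end{equation}

Since $P(mq)\le m^dP(q)$, condition \eqref{eq:D1} implies that $P$ does not vanish. Applying it to the multiples $mq$ with $m\le\min(q,P(q)^{-1/d})$, we find that
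\begin{equation}\label{eq:logbad}
P(q)\gg(\ln2q)^{-d^2}.
\end{equation}
In particular, $\eta_T\ge L^{-O(1)}$ and \eqref{eq:eta} holds.

\begin{prop}\label{p:bdry}
The sum $N_\partial:=\sum_{q<T,\ q\notin Q_\Omega}\chi_q$ has mean $M_\partial=o(V_\Omega)$, and
\[
\int_0^1|N_\partial-M_\partial|\,d\beta=o\big(V_\Omega^{1/2}\big).
\]
\end{prop}

Fix $C_*$ so large that $\eta_T^{-1}L^{-C_*/d}\le L^{-d}$. We split the denominators outside $Q_\Omega$ into
\[
Q_1:=\{q<T:\ P(q)\le L^{C_*}\}\qquad\text{and}\qquad Q_2:=\{q<T:\ q\notin Q_1\cup Q_\Omega\}.
\]
The proposition follows from the next two lemmas.

\begin{lem}
The mean and the variance of $\sum_{q\in Q_1}\chi_q$ are at most $bL^{d-\theta+o(1)}$.
\end{lem}

\begin{proof}
For $n\in\bN_o^{d-1}$ with coordinate sum $\Sigma(n)\le L$, let $Z(n)$ be the number of integers $q$ with $|q|\le e^{\Sigma(n)}$ and $\|q\alpha_i\|\le e^{-n_i}$ for all $i$. Any such $q\neq0$ has $P(|q|)\le1$. By \eqref{eq:logbad}, it occurs for only $O((\ln L)^{d-1})$ values of $n$. Hence
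\[
\sum_nZ(n)\le L^{d-\theta+o(1)} .
\]
For $j\ge0$, the lattice points representing $Q(n,j)$ are covered by $O(e^j)$ boxes with sides $e^{-n_1},\ldots,e^{-n_{d-1}},e^{\Sigma(n)}$. Taking differences within each box gives $|Q(n,j)|\ll e^jZ(n)$. Summing over $j\le C_*\ln L$ and using \eqref{eq:D1} and \eqref{eq:small}, we obtain
\begin{equation}\label{eq:Q1}
\sum_{q\in Q_1}\psi(q)\le bL^{d-\theta+o(1)}\qquad\text{and}\qquad|Q_1|\le L^{O(1)} .
\end{equation}

Let $q\le q'$ belong to $Q_1$, and write $q/q'=m/m'$ in lowest terms. The common frequencies of $\chi_q$ and $\chi_{q'}$ are the multiples of $m'q=mq'$. By Parseval's identity,
\[
|\Cov(\chi_q,\chi_{q'})|\ll\sum_{j\ge1}\frac1{jm'}\min\Big(\psi(q'),\frac1j\Big)\ll\frac{\psi(q')\ln L}{m'} .
\]
In view of \eqref{eq:Q1}, it suffices to show that $\sum_q1/m'\le L^{o(1)}$ for each fixed $q'$. The terms with $m'>|Q_1|$ contribute at most $1$. Each value of $m'$ occurs for at most $m'$ values of $q$. So we need only show that $L^{o(1)}$ values $m'\le|Q_1|$ occur.

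For such a value, $\|m'q\alpha_i\|\le m'\min(\|q\alpha_i\|,\|q'\alpha_i\|)$ for all $i$. By \eqref{eq:logbad}, for each $i$,
\[
L^{-O(1)}\le P(m'q)\le(m')^dP(q)\frac{\|q'\alpha_i\|}{\|q\alpha_i\|},
\]
and therefore $\|q\alpha_i\|\le L^{O(1)}\|q'\alpha_i\|$.

Let $\mathcal I:=\{i:\|q'\alpha_i\|<L^{-C}\}$, where $C$ is large. Let $p_i$ and $p_i'$ be the integers nearest to $q\alpha_i$ and $q'\alpha_i$. For $i\in\mathcal I$ we get $|mp_i'-m'p_i|<1$, so $m'$ divides $p_i'$. Thus $m'$ divides the greatest common divisor $g$ of $q'$ and the $p_i'$, $i\in\mathcal I$. This integer depends only on $q'$, and
\[
L^{-O(1)}\le P(q'/g)\le g^{-1}L^{dC}P(q').
\]
Hence $g\le L^{O(1)}$, and $g$ has $L^{o(1)}$ divisors.
\end{proof}

For $Q_2$ we combine Bohr set bounds with a quantitative Duffin--Schaeffer theorem, as Chow and Technau do in \cite{CT2}. We use the following variance bound.

\begin{theorem}[Koukoulopoulos--Maynard--Yang \cite{KMY}]\label{th:KMY}
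Let $\psi_0:\bN\to[0,1/2]$ have finite support. Let $N(\beta)$ be the number of coprime pairs $(p,q)$ with $|q\beta-p|<\psi_0(q)$, and let $\Psi$ be its mean over $[0,1]$. If $\Psi\ge1$, then $\Var(N)\ll_\kappa\Psi^{1+\kappa}$ for every $\kappa>0$.
\end{theorem}

\begin{lem}
The sum $\sum_{q\in Q_2}\chi_q$ has mean $O(bL^{d-1/4})$, and its $L^1$-distance from its mean is $o(V_\Omega^{1/2})$.
\end{lem}

\begin{proof}
The set $Q_2$ meets $O(L^{d-1}w)$ of the sets $Q(t)$, and each of these has $t_d\ge C_*\ln L-1$. Put $W:=bL^{d-1/4}$. Lemma \ref{l:bohr}(i) gives
\[
\sum_{q\in Q_2,\ g\mid q}\psi(q)\ll W(g^{-1}+L^{-d}).
\]
The case $g=1$ is the bound for the mean.

Let $N_g$ count the pairs $(p,q)$ with $q\in Q_2$, $\gcd(p,q)=g$ and $|q\beta-p|<\psi(q)$. Our sum equals $\sum_{g<T}N_g$. Each $N_g$ is a count of the type in Theorem \ref{th:KMY}, with $\psi_0(q)=g^{-1}\psi(gq)\chi_{Q_2}(gq)$. Its mean satisfies
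\[
\Psi_g\ll W(g^{-2}+g^{-1}L^{-d}).
\]
For $g\le L^d$, we use Theorem \ref{th:KMY} when $\Psi_g\ge1$ and the trivial bound $2\Psi_g$ otherwise. This gives
\[
\|N_g-\Psi_g\|_{L^1}\le L^{o(1)}\Psi_g^{1/2}\le L^{o(1)}W^{1/2}/g .
\]
The terms with $L^d<g<T$ have total mean $O(WL^{1-d})=O(bL^{3/4})$. Altogether, the distance is at most $L^{o(1)}W^{1/2}+O(bL^{3/4})$, which is $o(b^{1/2}L^{d/2})$.
\end{proof}

\section{Completion of proof}\label{sec:end}

We first prove the limit laws for the bulk count.

\begin{prop}\label{p:bulk}
Assume \eqref{eq:eta}. If $V_\Omega\to\infty$, then $V_\Omega^{-1/2}(N_\Omega-V_\Omega)$ converges in distribution to the centred normal law with variance $\sigma_d^2$. If $V_\Omega\to\lambda\in(0,\infty)$, then $N_\Omega$ converges in distribution to $\sum_kk\,\Pi_k$.
\end{prop}

\begin{proof}
We have $N_\Omega(\beta)=S(\Lambda_\beta)$ unless some point of $\Lambda_\beta\cap\Omega$ is an $m$-th multiple of a lattice vector with $m>L$. In that case some lattice $a(t)\Lambda_\beta$, $t\in\cF$, has a nonzero vector of norm $O(1/L)$. For each $t$, this event has a regular indicator function and $\mu$-measure $O(L^{-d-1})$. By Theorem \ref{th:comp}, the union of these events has $\nu$-measure $o(1)$.

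Let $S':=\sum_t\min(W_{t,L},L^A)$. If $A$ is large, \eqref{eq:nt} gives $\|S-S'\|_{L^2(\mu)}=o(1)$, and Theorem \ref{th:comp} gives $\nu(\{S\ne S'\})=o(1)$. By \eqref{eq:rogers}, $\mu(S)=V_\Omega(1+O(L^{-d}))$. So, with $\nu$-probability $1-o(1)$,
\begin{equation}\label{eq:decomp}
N_\Omega-V_\Omega=\big(S_K-\mu(S_K)\big)+\big(S'-S_K-\mu(S'-S_K)\big)+o\big(V_\Omega^{1/2}\big).
\end{equation}

Both $S_K$ and $S'$ are sums of $O(L^d)$ translates of regular functions. By Theorem \ref{th:comp}, each of their joint moments is the same for $\nu$ and for $\mu$, up to a negligible error. By Proposition \ref{p:var}, the second bracket in \eqref{eq:decomp} therefore has second $\nu$-moment at most $(O(K^{-1})+o(1))V_\Omega$.

Suppose that $V_\Omega\to\infty$. Then $b^2L^{d+o(1)}=o(V_\Omega^{3/2})$, so Proposition \ref{p:cum} gives $\Cum_r(S_K)=o(V_\Omega^{r/2})$ for $r\ge3$. By the method of moments, $V_\Omega^{-1/2}(S_K-\mu(S_K))$ converges under $\nu$ to the centred normal law with variance $c_{2,K}$.

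Suppose that $V_\Omega\to\lambda$. Then $b\asymp L^{-d}$, so $\Cum_r(S_K)\to\lambda c_{r,K}$ for all $r\ge1$. These are the cumulants of $\sum_k\min(k,K)\Pi_k$, whose law is determined by its moments. Hence $S_K$ converges under $\nu$ to this variable.

In both cases, we let $K\to\infty$ in \eqref{eq:decomp} and use \eqref{eq:climit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
Take $w=\eps L$. The hypothesis gives \eqref{eq:eta}. Moreover, $N_\Omega=N^\eps_{b,T}$ and $V_\Omega=(1-d\eps)^dV_{b,T}$. The theorem is now Proposition \ref{p:bulk}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main1} and \ref{th:main2}]
Take $w=L^{3/4}$. Then $V_\Omega\sim V_{b,T}$ by \eqref{eq:vol}, and \eqref{eq:eta} follows from \eqref{eq:logbad}. By Lemma \ref{l:bohr}(ii), almost everywhere,
\[
N_{b,T}=N_\Omega+N_\partial\qquad\text{and}\qquad M_{b,T}=V_\Omega+M_\partial+o(1).
\]
Both limit laws follow from Propositions \ref{p:bulk} and \ref{p:bdry}.

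For the last assertion of Theorem \ref{th:main2}, take $b=\xi L^{-d}$, so that $\lambda=2^d\xi/d!$. The event in question is $\{N_{b,T}=0\}$, and $\sum_k\omega_k=1/\zeta(d+1)$.
\end{proof}

We finish by checking the examples in the introduction.

Let $d=2$ and $P(q)\gg(\ln2q)^{-\kappa}$. By Lemma \ref{l:minima}, the planar lattices $\Delta(t)$ have no nonzero vector shorter than $cL^{-\kappa/2}$. They therefore have $O(L^{\kappa/2})$ points in a fixed bounded set. So each dyadic range contains $O(L^{\kappa/2})$ integers $q<T$ with $P(q)\le1$. This gives \eqref{eq:D1} for $\kappa<2$, and \eqref{eq:D2} for $\kappa=0$. Euler's continued fraction shows that $\alpha_1=e$ admits $\kappa=1$.

For general $d$ and $0<x\le1$, the set of $\ual\in[0,1)^{d-1}$ with $P(q)\le x$ has measure $O\big(xq^{-1}(\ln(2q/x))^{d-2}\big)$. By the Borel--Cantelli lemma, almost every $\ual$ satisfies $P(q)\ge(\ln q)^{-d}$ for all large $q$. The sum of $1/P(q)$ over $q<T$ with $L^{-d}\le P(q)\le1$ has mean $O(L^{d-1}\ln L)$. Markov's inequality and the Borel--Cantelli lemma along $T=\exp(2^j)$ now give \eqref{eq:D2}, with $\theta=1/2$, for almost every $\ual$.

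\end{document}
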